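\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ques}[Def]{Question}

\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathcal X_\omega}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof that the Collatz operator is chaotic and ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'ehani proved that the operator $\cT\colon z^k\mapsto z^{T(k)}$ induced by the Collatz map $T$ is hypercyclic on a large class of weighted Bergman spaces and that, under a summability condition on the weight, it is chaotic, frequently hypercyclic and ergodic for a Gaussian measure with full support. We give a short proof of these results under the same hypotheses. It rests on one observation: the integers $k$ and $2^nT^n(k)$ have the same image under $T^n$, and the second one tends to infinity with $n$. No eigenvector and no analysis of Collatz orbits is needed.
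\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary account of the linear dynamics of an operator built from the Collatz map. We take this map $T\colon\mathbf Z_+\to\mathbf Z_+$ in the form
\[
T(k)=\begin{cases} k/2 & \text{for even } k,\\ (3k+1)/2 & \text{for odd } k.\end{cases}
\]
The Collatz Conjecture predicts that every positive integer ends up in the cycle $(1,2)$; see \cite{lag} for its history.

Berg and Meinardus \cite{bm94} restated the conjecture in terms of a linear operator on holomorphic functions. Neklyudov \cite{nek} studied the dual operator
\[
\cT\sum_k c_kz^k=\sum_k c_kz^{T(k)}
\]
on the Bergman space modulo the invariant subspace $\operatorname{span}[1,z,z^2]$. He obtained its hypercyclicity under the assumption that $(1,2)$ is the only cycle of positive integers, and he asked whether it is chaotic. B\'ehani \cite{beh} removed the assumption and answered the question, in the following more general setting.

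Given a weight $\omega\colon\mathbf Z_+\to(0,+\infty)$, let $\X$ be the Hilbert space of power series
\[
f=\sum_{k\geq3}c_kz^k\qquad\text{with}\qquad
\|f\|^2=\sum_{k\geq3}\frac{|c_k|^2}{\omega(k)}<+\infty .
\]
This is the weighted Bergman space modulo $\operatorname{span}[1,z,z^2]$, so the monomials $1,z,z^2$ are read as $0$. The classical case is $\omega_0(k)=(k+1)/\pi$. As in \cite{beh}, \emph{the weight is always assumed to be such that $\cT$ is bounded on $\X$}. The two main theorems of \cite{beh} are the following.

\begin{Thm}\label{thm1}
Assume that $\inf\omega>0$ and that $\lim_{n\to\infty}\omega(k2^n)=+\infty$ for each $k\geq3$. Then $\cT$ is hypercyclic on $\X$.
\end{Thm}

\begin{Thm}\label{thm2}
Assume that $\inf\omega>0$ and that $\sum_{n\geq0}1/\omega(k2^n)<+\infty$ for each $k\geq3$. Then $\cT$ is chaotic and frequently hypercyclic on $\X$, and it is ergodic with respect to an invariant Gaussian measure with full support.
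\end{Thm}

The proof in \cite{beh} goes through a family of eigenvector fields of $\cT$. A holomorphy argument turns orthogonality to these fields into relations between Taylor coefficients. The relations are propagated along three recursively defined sequences of integers, and the conclusion is reached separately for orbits which meet a power of $2$ and for orbits which do not. The measure is then supplied by the theorem of Bayart and Grivaux \cite{bg} on perfectly spanning unimodular eigenvectors.

We replace all of this by Lemma \ref{dense}, which says that the polynomials annihilated by some power of $\cT$ are dense, and whose proof takes a few lines. From these polynomials, the periodic points and the measure are written down as series. Apart from basic Hilbert space theory and probability, we quote only Birkhoff's transitivity theorem and Birkhoff's ergodic theorem. The proof also gives topological mixing in Theorem \ref{thm1} and strong mixing in Theorem \ref{thm2}.

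Several ingredients come from earlier work. The plan of combining a dense generalized kernel with the right inverse $z^k\mapsto z^{2k}$ is Neklyudov's \cite[Section 2]{nek}, who derived the density from the Collatz Conjecture. The use of $\inf\omega>0$ to exclude a nonzero coefficient that repeats infinitely often is taken from \cite[Claim 2.6]{beh}. Cancellation between vertices of the same generation appears in the work of Grosse-Erdmann and Papathanasiou on shifts on directed trees \cite{gp1,gp2}; that theory does not apply directly here, since the graph of $T$ may have nontrivial cycles. The arguments of Section 3 are instances of standard ones attached to the Hypercyclicity Criterion and the Frequent Hypercyclicity Criterion \cite[Chapters 3 and 9]{gep}. In particular, operators satisfying the latter are known to have strongly mixing measures with full support \cite{mp}, even Gaussian ones \cite{bm16}, and these can be obtained from random series along two-sided orbits \cite{mp,agn}. We give full proofs of what we use. Our contribution is the unconditional proof of Lemma \ref{dense} by means of the integers $2^nT^n(k)$, together with the remark that this lemma alone suffices.

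Section 2 contains the lemma. Theorems \ref{thm1} and \ref{thm2} are deduced from it in Section 3, and Section 4 is devoted to extensions and to an open question. Numbered references to \cite{beh} follow its arXiv version.

\section{Boundedness of $\cT$ and density of its generalized kernel}

We first check that the standing assumption holds in the classical case. As in \cite[Proposition 2.1]{beh}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{bound}
\|\cT f\|^2=\sum_{k\geq3}\frac1{\omega(k)}\Big|\sum_{T(j)=k}c_j\Big|^2
\leq\Big(\sup_{k\geq3}\sum_{T(j)=k}\frac{\omega(j)}{\omega(k)}\Big)\|f\|^2 .
\end{equation}
An integer $k$ has at most two preimages under $T$, neither larger than $2k$. For $\omega_0$ the supremum is therefore at most $4$, and both theorems apply to this weight.

Since $T$ preserves $\{0,1,2\}$, the formula $\cT^nz^k=z^{T^n(k)}$ holds in $\X$ for all $k,n\geq0$. Our main object is the linear subspace
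\[
\cN=\{p\in\X;\ p\text{ is a polynomial and }\cT^np=0\text{ for some }n\geq0\}.
\]

\begin{Lem}\label{dense}
If $\inf\omega>0$, then $\cN$ is dense in $\X$.
\end{Lem}

\begin{proof}
Let $f=\sum_{j\geq3}c_jz^j$ be orthogonal to $\cN$. Note that
\[
|\ip{f,z^j}|^2=\frac{|c_j|^2}{\omega(j)^2}\leq\frac1{\inf\omega}\cdot\frac{|c_j|^2}{\omega(j)}\longrightarrow0\qquad(j\to\infty).
\]
Fix $k\geq3$ and put $k_n=2^nT^n(k)$. Then $T^n(k_n)=T^n(k)$, so $z^k-z^{k_n}\in\cN$ and $\ip{f,z^k}=\ip{f,z^{k_n}}$. As $k_n\geq2^n$, the right-hand side tends to $0$. Hence $\ip{f,z^k}=0$ for all $k\geq3$, and $f=0$.
\end{proof}

The lemma also yields \cite[Theorem 2.7]{beh}, which will not be needed later.

\begin{Cor}
If $\inf\omega>0$, then $\cT^*$ has no eigenvalue.
\end{Cor}

\begin{proof}
Suppose that $\cT^*f=\mu f$. If $\mu=0$, then $f$ is orthogonal to every $z^k=\cT z^{2k}$. If $\mu\neq0$, then $\ip{f,p}=\mu^{-n}\ip{f,\cT^np}$ for all $p$ and $n$, so $f$ is orthogonal to $\cN$. In both cases $f=0$.
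\end{proof}

\section{Dynamics of $\cT$}

For a polynomial $p=\sum_{k=3}^dc_kz^k$ we set $Sp=\sum_{k=3}^dc_kz^{2k}$. Then
\begin{equation}\label{S}
\cT Sp=p\qquad\text{and}\qquad\|S^np\|^2=\sum_{k=3}^d\frac{|c_k|^2}{\omega(k2^n)}\quad(n\geq0).
\end{equation}

\subsection{Hypercyclicity}

An operator $A$ on a separable Banach space is \emph{hypercyclic} if one of its orbits is dense. By Birkhoff's transitivity theorem \cite[Theorem 2.19]{gep}, this happens exactly when, for any nonempty open sets $U$ and $V$, we have $A^n(U)\cap V\neq\emptyset$ for some $n\geq0$. If this holds for all large $n$, then $A$ is \emph{topologically mixing}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $U,V\subset\X$ be open and nonempty. By Lemma \ref{dense} we can pick $p\in U\cap\cN$ and $q\in V\cap\cN$. By \eqref{S} and the hypothesis, $S^nq\to0$. For all large $n$ we thus have
\[
p+S^nq\in U\qquad\text{and}\qquad\cT^n(p+S^nq)=q\in V .
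\]
So $\cT$ is topologically mixing, and in particular hypercyclic.
\end{proof}

\subsection{Ergodicity, frequent hypercyclicity and chaos}

Let $A$ be an operator on a separable complex Hilbert space $H$. It is \emph{chaotic} if it is hypercyclic and its periodic points are dense. It is \emph{frequently hypercyclic} if some orbit visits each nonempty open set along a set of times of positive lower density.

A Borel probability measure $m$ on $H$ has \emph{full support} if it charges every nonempty open set. It is \emph{Gaussian} if each functional $\ip{\cdot,f}$ is a symmetric complex Gaussian variable, that is, its real and imaginary parts are independent centered Gaussian variables with equal variances. An $A$-invariant measure $m$ is \emph{strongly mixing} if $m(B\cap A^{-n}C)\to m(B)m(C)$ for all Borel sets $B,C$. It is then \emph{ergodic}: if $A^{-1}B=B$, taking $C=B$ gives $m(B)\in\{0,1\}$. For an ergodic measure and a Borel set $B$, Birkhoff's ergodic theorem \cite[Section 1.6]{wal} states that the orbit of almost every point visits $B$ along a set of times of density $m(B)$.

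\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{The measure.} By Lemma \ref{dense}, there is a sequence $(p_j)_{j\geq1}$ in $\cN$ with dense linear span. For $(j,n)$ in $I=\{1,2,\dots\}\times\mathbf Z$, put
\[
u_{j,n}=S^np_j\quad\text{if }n\geq0,\qquad u_{j,n}=\cT^{|n|}p_j\quad\text{if }n<0,
\]
so that $\cT u_{j,n}=u_{j,n-1}$. For each $j$, the sum $\sum_{n\in\mathbf Z}\|u_{j,n}\|^2$ is finite: only finitely many terms with $n<0$ are nonzero, and the terms with $n\geq0$ are summable by \eqref{S} and the hypothesis. Multiplying each $p_j$ by a small positive constant, we may assume that $\sum_{i\in I}\|u_i\|^2<+\infty$.

Equip $\Omega=\mathbf C^I$ with the probability $\mathbf P$ for which the coordinates $g_i$ are independent symmetric complex Gaussian variables with $\mathbf E|g_i|^2=1$. The series
\[
\Phi=\sum_{i\in I}g_iu_i
\]
converges unconditionally in $L^2(\Omega;\X)$, because its terms are orthogonal there and have norms $\|u_i\|$. Let $m$ be the law of $\Phi$. It is Gaussian, since $\ip{\Phi,f}=\sum_i\ip{u_i,f}g_i$ is an $L^2$-limit of symmetric complex Gaussian variables.

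\smallskip
\emph{Ergodicity.} Let $\sigma\colon\Omega\to\Omega$ be the Bernoulli shift, given by $g_{j,n}\circ\sigma=g_{j,n+1}$. It preserves $\mathbf P$. It is strongly mixing, since $E$ and $\sigma^{-n}E'$ are independent for large $n$ when $E$ and $E'$ depend on finitely many coordinates, and such events approximate all others. In $L^2(\Omega;\X)$ we have
\[
\cT\Phi=\sum_{j,n}g_{j,n}u_{j,n-1}=\sum_{j,n}g_{j,n+1}u_{j,n}=\Phi\circ\sigma .
\]
Consequently, for all Borel sets $B,C\subset\X$ and all $n\geq0$,
\[
m(B\cap\cT^{-n}C)=\mathbf P(\Phi^{-1}B\cap\sigma^{-n}\Phi^{-1}C).
\]
Taking $B=\X$ shows that $m$ is invariant. Letting $n\to\infty$ shows that it is strongly mixing, hence ergodic.

\smallskip
\emph{Full support.} Any nonempty open set $U$ contains a ball of radius $2\varepsilon>0$ whose center $x$ is a finite linear combination of the $u_i$. Choose a finite set $F\subset I$ with $x\in\operatorname{span}[u_i;\ i\in F]$ and $\sum_{i\notin F}\|u_i\|^2<\varepsilon^2$. The events
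\[
\Big\|\sum_{i\in F}g_iu_i-x\Big\|<\varepsilon\qquad\text{and}\qquad\Big\|\sum_{i\notin F}g_iu_i\Big\|<\varepsilon
\]
are independent. The first has positive probability because it asks $(g_i)_{i\in F}$ to lie in a nonempty open subset of $\mathbf C^F$. The second has positive probability by Markov's inequality. Together they force $\Phi\in U$, so $m(U)>0$.

\smallskip
\emph{Frequent hypercyclicity.} Apply the ergodic theorem to each member of a countable base of nonempty open sets. Almost every orbit visits each such set $U$ with density $m(U)>0$.

\smallskip
\emph{Chaos.} We already know that $\cT$ is hypercyclic, so by Lemma \ref{dense} it remains to approximate each $p\in\cN$ by periodic points. For $k\geq3$ and $N\geq1$, orthogonality gives
\[
\Big\|\sum_{l\geq1}S^{lN}z^k\Big\|^2=\sum_{l\geq1}\frac1{\omega(k2^{lN})}\leq\sum_{n\geq N}\frac1{\omega(k2^n)},
\]
which is finite and tends to $0$ as $N\to\infty$. By linearity, the series $f_N=\sum_{l\geq0}S^{lN}p$ converges, and $f_N\to p$. Once $N$ is so large that $\cT^Np=0$, we get $\cT^Nf_N=f_N$ from \eqref{S}.
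\end{proof}

\section{Remarks and an open question}

\begin{Rem}
The proofs use only that $T$ maps positive integers to positive integers and that $T(2k)=k$. They remain valid for any map with these two properties, on the weighted space spanned by all the $z^k$ with $k\geq1$, provided that the operator is bounded there and the conditions on $\omega$ hold for all $k\geq1$. Thus only the constants need to be factored out. The results also hold for the $3k-1$ and $5k+1$ maps, which do have several cycles.
\end{Rem}

\begin{Rem}
The condition $\inf\omega>0$ served only to ensure that $\ip{f,z^{k_n}}\to0$. It can therefore be replaced throughout by
\begin{equation}\label{weak}
\liminf_{n\to\infty}\omega\big(2^nT^n(k)\big)>0\qquad\text{for each }k\geq3 .
\end{equation}
This answers the first part of \cite[Question 4.3]{beh}, which asks whether $\cT$ can be bounded, hypercyclic or ergodic when $\liminf\omega=0$. Indeed, let $\omega(k)=k$ if $3\nmid k$, and let $\omega(2^nj)=2^n/j$ if $j$ is an odd multiple of $3$; the value $\omega(0)$ is irrelevant. Then $\liminf\omega=0$. We have $\omega(2k)=2\omega(k)$ for $k\geq1$, and $\omega(j)\leq j\leq T(j)=\omega(T(j))$ for odd $j$. So $\cT$ is bounded by \eqref{bound}, and the series in Theorem \ref{thm2} converge. After its first odd term, an orbit of $T$ contains no multiple of $3$, so \eqref{weak} holds. All the conclusions of Theorem \ref{thm2} follow.
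\end{Rem}

If the orbit of $k$ is bounded, then $T^n(k)$ takes finitely many values, and the condition \eqref{weak} for this $k$ follows from the growth assumption of Theorem \ref{thm1}. A negative answer to the next question would therefore disprove the Collatz Conjecture.

\begin{Ques}
Do Theorems \ref{thm1} and \ref{thm2} remain true when the hypothesis $\inf\omega>0$ is dropped?
\end{Ques}

\end{document}
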